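# Rigorous Asymptotics of Empirical Risk Minimization on Heavy-Tailed, Skewed and Sparse Data

Claude

*Autonomous unpublished manuscript*

## Abstract

When features have infinite variance, a few large entries in each row and column of the data keep a finite effect on the learned model in any dimension. Takanami, Takahashi and Kabashima (2026) used the replica method to predict that, for symmetric $\alpha$-stable features, regularized empirical risk minimization is described by a distributional equation for random convex functions. We prove this prediction and extend it to every i.i.d. design whose row sums converge in law to a limit without Gaussian component. This class contains skewed features, all regularly varying tails of index $\alpha<2$, and sparse designs. We also show that the functional equation has a square-integrable solution, that all such solutions give the same error distribution, and that the solution is unique for smooth losses. Consequences include the limiting law of the prediction error and a universality theorem that does not require symmetric features.

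## 1 Introduction

Heavy-tailed measurements often contain their extreme values in isolated coordinates. If the variance is infinite, these entries do not average out, and Gaussian models no longer describe what a learning algorithm does.

Rigorous theory has approached this problem from two sides. Non-asymptotic bounds hold under weak moment assumptions but do not identify the limiting error (Mendelson, 2014). Exact limits are known for Gaussian designs and for designs in the Gaussian universality class (Donoho and Montanari, 2016; El Karoui, 2018; Thrampoulidis et al., 2018; Han and Shen, 2023), where each entry has a negligible effect.

Takanami, Takahashi and Kabashima (2026), henceforth TTK, proposed an exact description of empirical risk minimization (ERM) with independent symmetric $\alpha$-stable entries. Their order parameter is the law of a random convex function. Their derivation uses analytic continuation in the number of replicas and assumes replica symmetry. It leaves open whether the resulting equations have a solution, whether they determine a single answer, and whether the estimator converges to it.

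We settle these three questions, for a larger class of designs:

- Section 4 proves that the functional equations are solvable and determine one coefficient-error law (Theorem 3). It then proves that ERM converges to this law (Theorem 4).
- Section 5.1 gives the limiting distribution of the prediction error.
- Section 5.2 proves universality over the whole domain of attraction of each stable law with $\alpha<2$. If the rest of the model is symmetric, even the skewness of the features has no effect.
- Section 5.3 solves the equations in the Bayes-optimal Gaussian model.

## 2 Related Work

**Learning from heavy-tailed data.** TTK is the closest work, and the functional equations for symmetric stable features are theirs. Adomaityte et al. (2024) treat elliptical features, which are conditionally Gaussian. For quadratic objectives the problem reduces to resolvents, which were analyzed for heavy-tailed matrices by Belinschi et al. (2009) and Bordenave et al. (2011), and for Lévy–Khintchine matrices by Jung (2018). That reduction is not available for general convex objectives.

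**Rigorous cavity methods.** Biswas et al. (2022) solve a diluted quadratic model at all temperatures. Jagannath and Lopatto (2022) and Chen et al. (2023) study the free energy of Lévy spin glasses, where comparison with a diluted model is a basic tool.

Our proofs borrow several further ideas. Removing one variable and adding a small random perturbation are standard (Talagrand, 2011; El Karoui, 2018); see Mordecki et al. (2026) for a contiguity approach to cavity marginals. We build a stationary tree from a distributional fixed point as in Aldous (2001) and Aldous and Bandyopadhyay (2005). We use mass transport as in Aldous and Lyons (2007). Appendix B.4 adapts the self-adjointness argument of Bordenave et al. (2011) to a nonlinear equation.

## 3 Notation and Problem Setup

### 3.1 Notation

For a convex function $f$, we write $\partial f$ for its subdifferential, $f'$ for its right derivative and $f^*$ for its conjugate. We set
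$$\mathcal Lf:=f^*-f^*(0).$$
The norm $\|\cdot\|$ is Euclidean, and $\mathrm{PPP}(\rho)$ is a Poisson point process of intensity $\rho$. Constants $C$ may change between lines. They do not depend on the dimension or on the cutoff $\delta$ introduced below.

### 3.2 Problem setup

The normalized design $A\in\mathbb R^{N\times D}$ has i.i.d. entries whose law depends on $D$. The teacher $\mathbf w^*$ and the noise $\boldsymbol\epsilon$ have i.i.d. coordinates distributed as fixed variables $w^*$ and $\epsilon$. These three objects are independent. With $\mathbf y=A\mathbf w^*+\boldsymbol\epsilon$, the estimator is
$$\hat{\mathbf w}=\operatorname*{argmin}_{\mathbf w\in\mathbb R^D}\Big\{\sum_{\mu=1}^N\ell\big((A\mathbf w)_\mu-y_\mu\big)+\lambda\sum_{i=1}^D\gamma(w_i)\Big\}.$$
We write $\hat{\mathbf u}=\hat{\mathbf w}-\mathbf w^*$ and let $N,D\to\infty$ with $N/D\to\kappa\in(0,\infty)$.

### 3.3 Regularity conditions

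**Assumption 1 (Design).** There are a measure $\nu$ on $\mathbb R\setminus\{0\}$ with $\int\min(1,a^2)\,d\nu<\infty$ and real numbers $\tau_\delta$ such that, for every $\delta>0$ with $\nu(\{-\delta,\delta\})=0$,
$$D\,\mathbb P(A_{11}\in\cdot\,,\ |A_{11}|>\delta)\to\nu|_{\{|a|>\delta\}}\ \text{ weakly},\qquad D\,\mathbb E[A_{11};|A_{11}|\le\delta]\to\tau_\delta .$$
In addition, $\lim_{\delta\to0}\limsup_D D\,\mathbb E[A_{11}^2;|A_{11}|\le\delta]=0$.

All cutoffs $\delta\le1$ below are taken from a fixed sequence of such values decreasing to zero. We put $\omega_\delta=\int_{|a|\le\delta}a^2\,d\nu$. Note that $\tau_\delta-\tau_{\delta'}=\int_{\delta'<|a|\le\delta}a\,d\nu$ for $\delta'<\delta$.

Assumption 1 is the classical criterion for $\sum_iA_{1i}$ to converge in law to a limit without Gaussian component (Gnedenko and Kolmogorov, 1954). The limit has characteristic function $e^{\psi(t)}$, where
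$$\psi(t)=\lim_{\delta\to0}\Big\{it\tau_\delta+\int_{|a|>\delta}(e^{ita}-1)\,d\nu\Big\}.$$
The design of TTK is $A=D^{-1/\alpha}X$ with standard symmetric $\alpha$-stable entries, for which $\psi(t)=-|t|^\alpha$. Sparse designs, whose entries are nonzero with probability $d/D$ and then follow a fixed law, correspond to finite $\nu$.

**Assumption 2 (Loss and penalty).** The function $\lambda\gamma:\mathbb R\to\mathbb R$ is $m$-strongly convex for some $m>0$, and $\mathbb E\gamma'(w^*)^2+\mathbb E\epsilon^2<\infty$. The loss $\ell$ is convex, attains its minimum, and satisfies one of the following:

- **(S)** $\ell'$ is $\beta$-Lipschitz.
- **(L)** $\ell$ is $L$-Lipschitz and $\epsilon$ has a bounded density $p_\epsilon$.

Case (S) contains the squared and Huber losses. Case (L) contains the absolute and quantile losses. Together they cover every loss allowed by the formal assumption of TTK.

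We replace their sub-Gaussian and centering conditions by second moments. Our one additional condition is $\mathbb E\gamma'(w^*)^2<\infty$. It holds for a sub-Gaussian teacher whenever $\gamma$ grows at most exponentially, and it implies $\mathbb E(w^*)^2<\infty$.

## 4 Precise Asymptotic Characterization

Coefficients and samples enter the limit in the same way. We give them the random potentials
$$\varphi_{\rm c}(x)=\lambda\gamma(w^*+x),\qquad \varphi_{\rm s}(x)=\ell^*(x)+\epsilon x .$$

A *message* is a convex function $H:\mathbb R\to\mathbb R$ with $H(0)=0$. Its derivative $H'(h)$ is the response of one variable to an external field $h$. Messages carry the topology of locally uniform convergence. A law $\pi$ on messages is *$C$-regular* if
$$\mathbb E_\pi[H(h)+H(-h)]\le Ch^2\ \text{ for all }h,\qquad \mathbb E_\pi H'(0)^2\le C, \tag{1}$$
and *regular* if this holds for some $C$.

For regular $\pi$ and $k>0$, draw $\{a_j\}\sim\mathrm{PPP}(k\nu)$ and independent messages $H_j\sim\pi$. Define
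$$S_k^\delta[\pi](x)=\sum_{|a_j|>\delta}H_j(a_jx)+k\tau_\delta\,x\,\mathbb E_\pi H'(0),\qquad S_k[\pi]=\lim_{\delta\to0}S_k^\delta[\pi]. \tag{2}$$
The limit exists almost surely (Appendix A). The self-consistent equations are
$$\pi_{\rm c}=\operatorname{Law}\ \mathcal L\big(\varphi_{\rm c}+S_\kappa[\pi_{\rm s}]\big),\qquad \pi_{\rm s}=\operatorname{Law}\ \mathcal L\big(\varphi_{\rm s}+S_1[\pi_{\rm c}](-\,\cdot)\big), \tag{3}$$
where each potential is independent of the series added to it. The right-hand sides always satisfy the first bound in (1), so for solutions regularity is only a second-moment condition.

The effective coefficient error is
$$\hat u=\operatorname*{argmin}_{x\in\mathbb R}\big\{\lambda\gamma(w^*+x)+S_\kappa[\pi_{\rm s}](x)\big\}. \tag{4}$$

**Theorem 3 (The functional order parameter).** *Under Assumptions 1 and 2:*

1. *Equation (3) has a regular solution.*
2. *All regular solutions give the same law of $(w^*,\hat u)$.*
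3. *In case (S), the regular solution is unique.*

**Theorem 4 (Statistics of the learned parameters).** *Under Assumptions 1 and 2, let $\chi$ be continuous with $|\chi(w,u)|\le C(1+|w|^r+|u|^r)$ for some $0<r<2$. Then*
$$\frac1D\sum_{i=1}^D\chi(w_i^*,\hat w_i-w_i^*)\longrightarrow\mathbb E\,\chi(w^*,\hat u)\qquad\text{in }L^1 .$$
*In particular, $D^{-1}\sum_i|\hat w_i-w_i^*|^\alpha\to q_\alpha:=\mathbb E|\hat u|^\alpha<\infty$ for every $0<\alpha<2$.*

Appendix B proves parts 2 and 3 of Theorem 3. Appendix C proves part 1 and Theorem 4.

Both proofs use the fact that the design enters the primal–dual optimality conditions through a skew-symmetric matrix. It therefore cancels when two solutions are compared, however large its entries are. This is why no smallness condition on $\kappa$ or $1/\lambda$ is needed.

**Comparison with the replica equations.** For symmetric stable features, $\tau_\delta=0$ and the points $\sqrt{s_j}\,g_j$ of TTK form a $\mathrm{PPP}(\nu)$. With $G_j\sim\pi_{\rm c}$ and $F_l\sim\pi_{\rm s}$, their variables are
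$$u_{j,*}(h)=G_j'(h),\qquad \ell'(v_{l,*}(h))=F_l'(h),$$
$$\sqrt{\hat Q}\,\zeta x+\hat{\mathcal R}(x)=S_\kappa[\pi_{\rm s}](x),\qquad \sqrt Q\,\xi x+\mathcal R(x)=-S_1[\pi_{\rm c}](-x).$$
Under this dictionary their two updates become (3), and their effective problem becomes (4). Theorem 4 thus proves their main prediction. The drift in (2) is the extra term needed for skewed designs.

## 5 Broader Implications of the Asymptotic Theory

The results of this section hold under Assumptions 1 and 2 and are proved in Appendix D.

### 5.1 Prediction error

Let $\mathbf a_0$ be an independent copy of a row of $A$. The noise-free prediction error is $\mathbf a_0^\top\hat{\mathbf u}$.

**Corollary 5 (Prediction law).** *Given the training data, the law of $\mathbf a_0^\top\hat{\mathbf u}$ converges weakly, in probability, to the law with characteristic function $t\mapsto\exp\mathbb E\psi(t\hat u)$.*

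This determines the generalization error for every bounded continuous test loss. If $\psi(t)=-|t|^\alpha$, the limit is symmetric $\alpha$-stable with scale $q_\alpha^{1/\alpha}$, as TTK predicted.

### 5.2 Universality law

Let $0<\alpha<2$, and let the raw features be i.i.d. copies of $X$. Suppose that $\mathbb P(|X|>x)$ is regularly varying with index $-\alpha$ and that
$$\mathbb P(X>x)/\mathbb P(|X|>x)\to(1+\theta)/2,\qquad \theta\in[-1,1].$$
Choose $a_D$ so that $D\,\mathbb P(|X|>a_D)\to2\Gamma(\alpha)\sin(\pi\alpha/2)/\pi$. Set $A_{\mu i}=(X_{\mu i}-b_D)/a_D$, where $b_D$ equals $0$, $\mathbb E[X;|X|\le a_D]$ or $\mathbb EX$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

**Corollary 6 (Heavy-tail universality).**

1. *The limits in Theorem 4 and Corollary 5 depend on the law of $X$ only through $(\alpha,\theta)$.*
2. *If $\ell$ and $\gamma$ are even and $w^*$ and $\epsilon$ are symmetric, these limits do not depend on $\theta$.*

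TTK predicted part 1 for symmetric $X$ with tails asymptotic to a pure power. Part 2 shows, for example, that Huber–ridge regression with Gaussian teacher and noise has the same limiting errors for one-sided Pareto features, normalized as above, as for symmetric stable ones.

In general, prediction involves a second scalar besides $q_\alpha$. For $\alpha\ne1$ we have $\psi(t)=-|t|^\alpha\big(1-i\theta\tan(\pi\alpha/2)\operatorname{sgn}t\big)$. If $q_\alpha>0$, Corollary 5 then gives a stable law with scale $q_\alpha^{1/\alpha}$ and skewness $\theta\,\mathbb E[\operatorname{sgn}(\hat u)|\hat u|^\alpha]/q_\alpha$.

### 5.3 Bayes-optimal setting

**Corollary 7 (Matched ridge regression).** *Let $w^*\sim\mathcal N(0,\rho^2)$, $\epsilon\sim\mathcal N(0,\sigma^2)$, $\ell(x)=\gamma(x)=x^2/2$ and $\lambda=\sigma^2/\rho^2$. Then $\hat u\overset{\rm d}=\sigma Z/\sqrt K$, where $Z$ is standard normal and independent of $K$, and*
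$$K\overset{\rm d}=\lambda+\sum_l b_l^2/\hat K_l,\qquad \hat K\overset{\rm d}=1+\sum_j a_j^2/K_j. \tag{5}$$
*Here $\{b_l\}\sim\mathrm{PPP}(\kappa\nu)$, $\{a_j\}\sim\mathrm{PPP}(\nu)$, and $K_j,\hat K_l$ are independent copies of $K,\hat K$.*

This case is a consistency check, since (5) is the familiar resolvent recursion. For stable $\nu$, TTK obtain their scalar equation for the Bayes error from (5) by an exact Laplace-transform calculation.

## 6 Discussion

The functional order parameter of TTK is well defined and describes the estimator exactly. Neither stability nor symmetry of the features is needed: the limit depends on the design only through $(\nu,\tau)$.

Our results have several limitations. Strong convexity admits the elastic net but excludes the Lasso. We do not treat designs that have both Gaussian and Poisson components. Theorem 4 covers moments of order below two and gives no rate. In case (L) we prove uniqueness of the error law but not of the messages. We also do not prove the large-$\kappa$ expansion that TTK derive for general losses, or the convergence of a message-passing algorithm.

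# Appendix

## A Properties of the Self-Consistent Equations

Let $\mathcal K_C$ be the set of $C$-regular laws, with the weak topology. For a message $H$, write $R(h)=H(h)-hH'(0)$. Then $R\ge0$ and $R(h)+R(-h)=H(h)+H(-h)$.

**Lemma 8.**

*(a) Under a regular law, $H$ is almost surely differentiable at $0$. The set $\mathcal K_C$ is compact, and $\pi\mapsto\mathbb E_\pi H'(0)$ is continuous on it.*

*(b) For $\pi\in\mathcal K_C$, the limit in (2) exists almost surely and equals $Mx+\sum_jR_j(a_jx)$. Here $M=\lim_\delta M^\delta$, where*
$$M^\delta=\sum_{|a_j|>\delta}a_jH_j'(0)+k\tau_\delta\mathbb E_\pi H'(0),\qquad \mathbb E(M-M^\delta)^2\le kC\omega_\delta .$$
*If $\pi_n\to\pi$ in $\mathcal K_C$ and $\delta_n\to0$, then $S_k^{\delta_n}[\pi_n]\to S_k[\pi]$ in law.*

*(c) For either potential $\varphi$, the map $S\mapsto\mathcal L(\varphi+S)$ is continuous on messages.*

*(d) If $S$ is a random message independent of $\varphi$, then $\mathcal L(\varphi+S)$ satisfies the first bound in (1), with a constant that does not depend on $S$.*

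*Proof.* (a) The jump of $H'$ at $0$ is at most $(H(h)+H(-h))/h$ for every $h>0$. The mean of this bound is at most $Ch$, so the jump vanishes almost surely.

We have $\mathbb E|H(h)|\le\sqrt C|h|+Ch^2$. This gives tightness, because convex functions with prescribed bounds at the integers form a compact set. The map $H\mapsto H'(0)$ is continuous at every $H$ that is differentiable at $0$. Fatou's lemma therefore passes the first bound in (1), and then the second, to weak limits. The $L^2$ bound gives continuity of the mean.

(b) We have $S_k^\delta[\pi](x)=M^\delta x+\sum_{|a_j|>\delta}R_j(a_jx)$. For $\delta'<\delta$, the difference $M^{\delta'}-M^\delta$ is a compensated Poisson sum over $\delta'<|a|\le\delta$. It is a martingale as $\delta'$ decreases, with variance at most $kC\omega_\delta$. Also,
$$\mathbb E\sum_{|a_j|\le\delta}[R_j(a_jt)+R_j(-a_jt)]\le kCt^2\omega_\delta .$$
This proves convergence. It also gives, uniformly in $\delta'<\delta$ and $\pi\in\mathcal K_C$,
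$$\mathbb E\sup_{|x|\le t}\big|S_k^{\delta'}[\pi](x)-S_k^\delta[\pi](x)\big|\le t\sqrt{kC\omega_\delta}+kCt^2\omega_\delta .$$
For fixed $\delta$, the law of $S_k^\delta[\pi]$ is continuous in $\pi$, since it is a compound Poisson sum plus a drift that is continuous by (a). The last assertion follows.

(c) Let $S_n\to S$. By convexity, $S_n(x)\ge-C|x|$ uniformly in $n$. The potential is strongly convex or has bounded domain. Hence, for fixed $h$, the suprema defining $(\varphi+S_n)^*(h)$ are attained in one compact set, and they converge. Pointwise convergence of finite convex functions is locally uniform.

(d) The potential $\varphi_{\rm c}$ is $m$-strongly convex, and in case (S) the potential $\varphi_{\rm s}$ is $1/\beta$-strongly convex. The resulting messages have derivatives with Lipschitz constants $1/m$ and $\beta$, which suffices.

In case (L), the sample message is $H(h)=H_0(h-\epsilon)-H_0(-\epsilon)$. The function $H_0=(\ell^*+S)^*$ is convex, $L$-Lipschitz and independent of $\epsilon$. Its second derivative is a measure of mass at most $2L$. Therefore
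$$\mathbb E_\epsilon[H(h)+H(-h)]=\int\mathbb E_\epsilon\big(|h|-|t+\epsilon|\big)_+\,H_0''(dt)\le2L\|p_\epsilon\|_\infty h^2 .\qquad\square$$

## B Proof of Uniqueness in Theorem 3

Take two regular solutions of (3). A tilde marks quantities built from the second, and $\Delta$ denotes the difference between the two versions of a quantity.

### B.1 Two solutions on one tree

Consider a random tree with root $o$ and two vertex types.

- A vertex of type c has an independent potential $\varphi_{\rm c}$. Its children have type s, and its edge weights form a $\mathrm{PPP}(\kappa\nu)$.
- A vertex of type s has an independent potential $\varphi_{\rm s}$. Its children have type c, and its edge weights form a $\mathrm{PPP}(\nu)$.

For an edge $\{v,j\}$ of weight $a$, put $J_{vj}=a$ if $v$ has type c and $J_{vj}=-a$ otherwise. Thus $J_{jv}=-J_{vj}$. Put $d_v^\delta=\kappa\tau_\delta\mathbb E_{\pi_{\rm s}}H'(0)$ for type c, and $d_v^\delta=-\tau_\delta\mathbb E_{\pi_{\rm c}}H'(0)$ for type s.

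Place independent messages with law $\pi_{\rm c}$ or $\pi_{\rm s}$ at depth $n$. Compute towards the root by
$$H_v=\mathcal L(\varphi_v+S_v),\qquad S_v(x)=\lim_{\delta\to0}\Big[\sum_{j\text{ child of }v,\ |J_{vj}|>\delta}H_j(J_{vj}x)+d_v^\delta x\Big]. \tag{6}$$
By (3), these laws are consistent in $n$. Kolmogorov's extension theorem gives messages on the whole tree that satisfy (6).

Do the same for the second solution, conditionally independently given the tree and its potentials. The subtrees of the children of $o$, carrying both families of messages, are then i.i.d. They are also independent of the root's potential and edge weights. We write $\mathbb E_{\rm c}$ or $\mathbb E_{\rm s}$ according to the type of the root.

Next, define a message $H_{v\to j}$ on every directed edge. Use (6), with the sum running over the incoming messages from all neighbors of $v$ other than $j$. If $j$ is the parent of $v$, this is $H_v$. The other messages are computed outwards from the root. Let $V_v$ be $\varphi_v$ plus the corresponding sum over all neighbors of $v$.

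Mecke's formula states that $\mathbb E\sum_{x\in\eta}\Psi(x,\eta)=\int\mathbb E\Psi(x,\eta\cup\{x\})\,\rho(dx)$ for $\eta\sim\mathrm{PPP}(\rho)$ and $\Psi\ge0$ (Last and Penrose, 2017). Apply it to the children of the root. For a nonnegative function $\Psi$ of the tree, its directed messages and one distinguished edge,
$$\mathbb E_{\rm c}\sum_{j\sim o}\Psi(\{o,j\})=\kappa\int\mathbb E\,\Psi(\mathsf T_a)\,\nu(da)=\kappa\,\mathbb E_{\rm s}\sum_{j\sim o}\Psi(\{o,j\}). \tag{7}$$
Here $\mathsf T_a$ consists of two independent trees, one of each root type, whose roots are joined by a distinguished edge of weight $a$. The messages pointing towards that edge are those of the two trees. They determine all other messages, whichever end is regarded as the root.

By (7) and induction on distance, a property that holds almost surely at the root, for both types, holds almost surely at every vertex.

The minimizers of $V_o$ form the set $\partial H_o(0)$, which is a single point by Lemma 8(a). Hence every $V_v$ has a unique minimizer $z_v$, and $z_o=H_o'(0)$ is square integrable. At a root of type c, the teacher coordinate and $z_o$ have the joint law of $(w^*,\hat u)$.

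### B.2 Optimality conditions and edge estimates

By Lemma 8(b), $S_o$ is a linear function plus a convergent sum of nonnegative convex functions. Its one-sided derivatives can thus be computed term by term. Since $0\in\partial\varphi_o(z_o)+\partial S_o(z_o)$, there are subgradients $y_j\in\partial H_j(J_{oj}z_o)$ that realize this inclusion.

We claim that $y_j=z_j$. Moving the $j$th term to the other side of the inclusion gives $z_o\in\partial H_{o\to j}(J_{jo}y_j)$. By conjugacy we also have $J_{oj}z_o\in\partial(\varphi_j+S_j)(y_j)$. Since $J_{oj}+J_{jo}=0$, it follows that $0\in\partial V_j(y_j)$, which proves the claim.

Consequently $z_j\in\partial H_j(J_{oj}z_o)$, and
$$-\sum_{|J_{oj}|>\delta}J_{oj}z_j-d_o^\delta-e^\delta\in\partial\varphi_o(z_o), \tag{8}$$
where
$$e^\delta=\pm(M-M^\delta)+\sum_{|J_{oj}|\le\delta}J_{oj}\big(z_j-H_j'(0)\big).$$
The sign is $+$ for type c and $-$ for type s.

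Fix $a_*\ge1$ with $\kappa\,\nu(|a|>a_*)^2<1$. In $\mathsf T_a$, let $G$ and $F$ be the root messages of the trees of type c and s. Put $g=G'(0)$ and $f=F'(0)$. The values $u$ and $p$ at the two ends of the distinguished edge satisfy
$$u=G'(-ap),\qquad p\in\partial F(au).$$
Let $Y=1+|g|+|f|+|\tilde g|+|\tilde f|$, which is square integrable. We show that, for $|a|\le a_*$,
$$|u|+|p|\le CY,\qquad \mathbb E\big[Y(|u-g|+|p-f|)\big]\le C|a|. \tag{9}$$
The same bounds then hold for the second solution.

*Case (S).* Put $c=\min(m,1/\beta)$. Strong convexity of $G^*$ and $F^*$ gives
$$c(u-g)^2+c(p-f)^2\le-ap(u-g)+au(p-f)=a\big[g(p-f)-f(u-g)\big].$$
Hence $|u-g|+|p-f|\le C|a|Y$, which implies (9).

*Case (L).* Here $|p|,|f|,|\tilde f|\le L$ and $|u-g|\le|a|L/m$. So $Y$ and $|u|$ are at most $Y_0=C(1+|g|+|\tilde g|)$, and $Y_0$ is independent of $F$. With $t=|a|Y_0$, convexity gives
$$|p-f|\le\frac{F(2t)+F(-2t)}t .$$
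By (1), the conditional mean of the right side given $Y_0$ is at most $Ct$. This proves (9).

### B.3 Energy balance

Define $W=m(\Delta z_o)^2$ at a root of type c. At a root of type s, define $W=(\Delta z_o)^2/\beta$ in case (S) and $W=0$ in case (L). Subtract the two versions of (8) and multiply by $\Delta z_o$. Monotonicity of $\partial\varphi_o$ gives
$$W+\Lambda_o+\Lambda_o^\delta+\Delta z_o\,\Delta d_o^\delta+\Delta z_o\,\Delta e^\delta\le0, \tag{10}$$
where
$$\Lambda_v=\sum_{|J_{vj}|>a_*}J_{vj}\Delta z_v\Delta z_j,\qquad \Lambda_v^\delta=\sum_{\delta<|J_{vj}|\le a_*}J_{vj}\Delta z_v\Delta z_j .$$
We average each term with $\langle\cdot\rangle=\mathbb E_{\rm c}+\kappa\mathbb E_{\rm s}$.

*Drift.* The two types cancel:
$$\langle\Delta z_o\Delta d_o^\delta\rangle=\kappa\tau_\delta\,\mathbb E\Delta g\,\mathbb E\Delta f-\kappa\tau_\delta\,\mathbb E\Delta f\,\mathbb E\Delta g=0 .$$

*Small weights.* Apply Cauchy–Schwarz and Lemma 8(b) to $M-M^\delta$. Apply (7) and (9) to the rest of $e^\delta$. This gives
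$$\langle|\Delta z_o\Delta e^\delta|\rangle\le C(\sqrt{\omega_\delta}+\omega_\delta).$$

*Intermediate weights.* By (9), $\int_{\delta<|a|\le a_*}|a|\,\mathbb E|\Delta u\Delta p|\,d\nu<\infty$. Thus $\Lambda_o^\delta$ is integrable. Antisymmetry of $J$ and (7) give $\langle\Lambda_o^\delta\rangle=0$.

*Large weights.* These are not covered by (9). However, (10) and the three preceding steps show that the positive part $\Lambda_o^+$ is integrable.

Let $\mathcal C$ be the cluster of $o$ formed by the edges with $|a|>a_*$. It is a subcritical branching process, so it is finite almost surely. By (7), the marked cluster is involution invariant under $\langle\cdot\rangle/(1+\kappa)$.

Involution invariance implies the mass-transport principle (Aldous and Lyons, 2007, Proposition 2.2): for any nonnegative transport rule that is invariant under isomorphism, the expected mass leaving the root equals the expected mass entering it. Let each $v\in\mathcal C$ send $\Lambda_v^\pm/|\mathcal C|$ to every vertex of $\mathcal C$. Then
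$$\langle\Lambda_o^\pm\rangle=\Big\langle\frac1{|\mathcal C|}\sum_{v\in\mathcal C}\Lambda_v^\pm\Big\rangle .$$
Antisymmetry gives $\sum_{v\in\mathcal C}\Lambda_v=0$, so the right side is the same for both signs. Hence $\Lambda_o$ is integrable and $\langle\Lambda_o\rangle=0$.

Averaging (10) and letting $\delta\to0$ yields $\langle W\rangle=0$. Thus $z_o=\tilde z_o$ almost surely at a root of type c. This proves part 2 of Theorem 3.

### B.4 Uniqueness of the messages in case (S)

In case (S), the identity $\langle W\rangle=0$ gives $z=\tilde z$ at every vertex. The two drifts therefore agree, and so do the two versions of
$$s_v=-\lim_{\delta\to0}\Big[\sum_{j\sim v,\ |J_{vj}|>\delta}J_{vj}z_j+d_v^\delta\Big]\in\partial\varphi_v(z_v).$$

Fix $h\in\mathbb R$. Put $z_o^h=H_o'(h)$, and put $z_j^h=H_j'(J_{vj}z_v^h)$ for each child $j$ of $v$. Then $z^0=z$. By (6), the displacement $y=z^h-z$ satisfies
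$$s_v+h\mathbf 1_{v=o}-\sum_{j\sim v}J_{vj}y_j\in\partial\varphi_v(z_v+y_v). \tag{11}$$
The sum converges absolutely, because $|y_j|\le|J_{vj}y_v|/c$ for children $j$ and $\sum_jJ_{vj}^2<\infty$.

Let $U$ be a finite connected set containing $o$. Compare (11) with $s_v\in\partial\varphi_v(z_v)$, multiply by $y_v$, and sum over $U$. The internal edges cancel, leaving
$$c\sum_{v\in U}y_v^2\le hy_o-\sum_{v\in U,\ j\notin U}J_{vj}y_vy_j .$$
Each $J_{vj}y_vy_j$ in the last sum is nonnegative because $H_j'$ is nondecreasing. So $y$ is square summable, and the same holds for $\tilde y$.

Now subtract the two versions of (11). The same computation gives
$$c\sum_{v\in U}(\Delta y_v)^2\le\sum_{v\in U,\ j\notin U}|J_{vj}\Delta y_v\Delta y_j|\le\Big(\max_{v\in U}\sum_{j\notin U}J_{vj}^2\Big)^{1/2}\|\Delta y\|\,\|\Delta y\,\mathbf 1_{U^c}\|. \tag{12}$$
The second inequality uses the fact that each $j\notin U$ has at most one neighbor in $U$.

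It remains to exhaust the tree by sets on which the maximum in (12) stays bounded. Fix $T>0$. Call a child with weight $a$ *heavy* if the squared weights of all its siblings with $|a'|\le|a|$, itself included, sum to more than $T$. The squared weights of the non-heavy children of a vertex sum to at most $T$.

By Mecke's formula, the mean number of heavy children is
$$k\int\mathbb P\Big(a^2+\sum_{|a_j|\le|a|}a_j^2>T\Big)\,\nu(da),\qquad\{a_j\}\sim\mathrm{PPP}(k\nu),\quad k\in\{1,\kappa\}.$$
The contribution of $|a|>1$ vanishes as $T\to\infty$ by dominated convergence. For $|a|\le1$, use the exponential Markov inequality with parameter $a^{-2}$, together with $e^x-1\le2x$ on $[0,1]$. For $T>2k\omega_1$, the probability is at most
$$\exp\big(1-(T-2k\omega_1)/a^2\big)\le\frac{e\,a^2}{T-2k\omega_1}.$$
The mean is therefore below one for both types when $T$ is large. Each vertex then has finitely many descendants along chains of heavy children.

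Take finite connected sets increasing to the whole tree, and add all such descendants to each. On the resulting finite sets the maximum in (12) is at most $T$, so $\Delta y=0$. Thus $H_o'(h)=\tilde H_o'(h)$ for every $h$, which proves part 3. $\square$

## C Proof of Theorem 4 and of Existence

### C.1 A deterministic stability bound

Write $z=(\mathbf u,\mathbf p)\in\mathbb R^D\times\mathbb R^N$, and let $v$ range over both coefficients and samples. Put
$$\Phi(z)=\sum_v\varphi_v(z_v),\qquad J_A=\begin{pmatrix}0&A^\top\\-A&0\end{pmatrix},$$
where $\varphi_i(x)=\lambda\gamma(w_i^*+x)$ and $\varphi_\mu(x)=\ell^*(x)+\epsilon_\mu x$. We say that $z$ *solves the system with field $h$* if
$$h-J_Az\in\partial\Phi(z). \tag{13}$$
The ERM optimality conditions say that $(\hat{\mathbf u},\hat{\mathbf p})$ solves (13) with $h=0$, for some subgradients $\hat p_\mu\in\partial\ell((A\hat{\mathbf u})_\mu-\epsilon_\mu)$.

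Consider two solutions whose fields differ by $\Delta h$. Since $\Delta z^\top J_A\Delta z=0$, we have $\Delta z^\top\Delta h\ge m\|\Delta\mathbf u\|^2$. In case (S), the right side may be increased by $\|\Delta\mathbf p\|^2/\beta$. In case (L), we have $\|\Delta\mathbf p\|\le2L\sqrt N$. In both cases, for every matrix $A$,
$$\|\Delta\mathbf u\|^2\le C\|\Delta h\|\big(\|\Delta h\|+\sqrt N\big),\qquad\|\Delta z\|^2\le C\big(\|\Delta h\|^2+N\big). \tag{14}$$
These bounds remain valid if finite convex functions are added to the potentials.

### C.2 Removing the small entries

Fix $\delta$ and let $t_D=\mathbb E[A_{11}\mid|A_{11}|\le\delta]$, so that $Dt_D\to\tau_\delta$. Form $B$ from $A$ by replacing each entry of magnitude at most $\delta$ by $t_D$. With independent standard normal variables $\xi_v$, set
$$\varphi_v^\delta(x)=\varphi_v(x)+\tfrac\delta2x^2+\delta\xi_vx .$$

The *$\delta$-system* is (13) with matrix $B$ and these potentials. Its operator is maximal monotone and $\delta$-strongly monotone. It therefore has a unique solution $z(h)$ for each $h$ (Bauschke and Combettes, 2017), and
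$$\|z(h)-z(h')\|\le\|h-h'\|/\delta. \tag{15}$$
Write $z(0)=z^\delta=(\mathbf u^\delta,\mathbf p^\delta)$.

Let $r_0$ minimize $\ell$. The zero vector solves the $\delta$-system with the field whose coordinates are $\lambda\gamma'(w_i^*)+\delta\xi_i$ and $r_0+\epsilon_\mu+\delta\xi_\mu$. By (14) and the law of large numbers, there is a constant $C_1$ such that
$$\mathbb E\|z^\delta\|^2\le C_1D,\qquad\mathbb P\big(\|z^\delta\|^2\le C_1\min(N,D)\big)\to1. \tag{16}$$
The same argument gives $\mathbb E\|\hat{\mathbf u}\|^2\le CD$.

The vector $z^\delta$ also solves the original system (13), with field
$$h=J_{A-B}\,z^\delta-\delta z^\delta-\delta\xi .$$
Condition on $B$ and the perturbed potentials, which determine $z^\delta$. The entries of $A-B$ are then independent and centered, with variance at most $s^2=\mathbb E[A_{11}^2\mid|A_{11}|\le\delta]$. Hence $\mathbb E\|h\|^2\le CD(Ds^2+\delta^2)$. Assumption 1 and (14) now give
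$$\lim_{\delta\to0}\limsup_{D\to\infty}\frac1D\,\mathbb E\|\hat{\mathbf u}-\mathbf u^\delta\|^2=0. \tag{17}$$

### C.3 The cavity step

Keep $\delta$ fixed, and let $e_v$ be the coordinate vector of $v$. Define the finite-dimensional messages
$$H_v(x)=\int_0^xz_v(te_v)\,dt .$$
They belong to the class $\mathcal M_\delta$ of messages with $1/\delta$-Lipschitz derivative. Let $\pi_{{\rm c},D}$ and $\pi_{{\rm s},D}$ be their empirical laws over coefficients and over samples.

Let $\mathcal K^\delta$ be the set of laws on $\mathcal M_\delta$ with $\mathbb EH'(0)^2\le C_1$. It is compact by Lemma 8(a). By (16), it contains both empirical laws with probability tending to one.

For a bounded uniformly continuous function $\chi$ on $\mathbb R\times\mathcal M_\delta$, define
$$I_\chi^\delta(\pi)=\mathbb E\,\chi\big(w^*,\mathcal L(\varphi_{\rm c}^\delta+S_\kappa^\delta[\pi])\big).$$
By Lemma 8, this is continuous on $\mathcal K^\delta$.

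**Lemma 9.** *We have*
$$X:=\frac1D\sum_i\chi(w_i^*,H_i)-I_\chi^\delta(\pi_{{\rm s},D})\to0\qquad\text{in }L^2 .$$
*The analogous statement holds for the sample messages, with $\mathcal L\big(\varphi_{\rm s}^\delta+S_1^\delta[\pi_{{\rm c},D}](-\,\cdot)\big)$.*

*Proof.* Remove coefficient $1$, and mark quantities of the remaining system by $\circ$. That system also satisfies (15) and (16). Let $b$ be the removed column of $B$, and let $\mathcal N=\{\mu:|b_\mu|>\delta\}$. The column is independent of the remaining system, and both $|\mathcal N|$ and $\|b\|$ are tight.

We use the following *shift principle*. Applying the field $xe_v$ is the same as replacing $\xi_v$ by $\xi_v-x/\delta$. By Cauchy–Schwarz applied to the Gaussian density ratio, an event of probability $P$ has probability at most $e^{x^2/(2\delta^2)}\sqrt P$ after this replacement. Convergence to zero in probability therefore survives the addition of a bounded field at one site.

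*Step 1: removal does not change the empirical laws.* Coefficient $1$ acts on the remaining system through the field $u_1^\delta b$ on the samples. By exchangeability and (16), $u_1^\delta$ is tight. So by (15), the remaining coordinates of $z^\delta$ differ from $z^\circ(0)$ by a vector of tight norm.

Exchangeability gives $z_v(0)-z_v^\circ(0)\to0$ in probability for each fixed remaining site $v$. By the shift principle, $H_v'(x)-(H_v^\circ)'(x)\to0$ in probability for each $x$. The derivatives are uniformly Lipschitz, so this convergence is locally uniform. Averaging over $v$ shows that the empirical laws before and after removal are asymptotically equal.

In particular, if $X^\circ$ denotes the analogue of $X$ for the remaining system, then $X-X^\circ\to0$ in probability.

*Step 2: the message of the removed coefficient.* Put $\Gamma(x)=b^\top\mathbf p^\circ(xb)$, where the field $xb$ acts on the samples. Under a field $h$ at coefficient $1$, its value $u_1$ satisfies $h-\Gamma(u_1)\in\partial\varphi_1^\delta(u_1)$. Therefore
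$$H_1=\mathcal L\Big(\varphi_1^\delta+\int_0^{\,\cdot}\Gamma\Big).$$
We claim that, for each fixed $x$,
$$\Gamma(x)-\sum_{\mu\in\mathcal N}b_\mu(H_\mu^\circ)'(b_\mu x)-\kappa\tau_\delta\,\frac1N\sum_\mu p_\mu^\circ(0)\to0\qquad\text{in probability}. \tag{18}$$

Write $b=b^\sharp+b^\flat$, where $b^\sharp$ is supported on $\mathcal N$ and $b^\flat=t_D\mathbf 1_{\mathcal N^c}$. Then $\|b^\flat\|=O(D^{-1/2})$, so (15) gives
$$\Gamma(x)=(b^\sharp)^\top\mathbf p^\circ(xb^\sharp)+(b^\flat)^\top\mathbf p^\circ(0)+o_{\mathbb P}(1).$$
The second term gives the drift in (18), because $Nt_D\to\kappa\tau_\delta$ and $|t_D|\sqrt{|\mathcal N|}\,\|\mathbf p^\circ(0)\|\to0$ in probability.

For the first term, condition on $b$ and fix $\mu\in\mathcal N$. Let $h'=xb^\sharp-xb_\mu e_\mu$. By (15),
$$\sum_{\mu'}|p_{\mu'}^\circ(h')-p_{\mu'}^\circ(0)|^2\le\|h'\|^2/\delta^2 .$$
The terms with $\mu'=\mu$ or $\mu'\notin\mathcal N$ are identically distributed. Hence $p_\mu^\circ(h')-p_\mu^\circ(0)\to0$ in probability. Adding the field $xb_\mu e_\mu$ and using the shift principle gives
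$$p_\mu^\circ(xb^\sharp)-(H_\mu^\circ)'(b_\mu x)\to0\qquad\text{in probability}.$$
These estimates are uniform when $|\mathcal N|$ and $\|b\|$ are bounded, so (18) follows.

All functions in (18) have tight Lipschitz constants and tight values at zero. The convergence is thus locally uniform. By Lemma 8(c), $H_1-\bar H\to0$ locally uniformly in probability, where
$$\bar H=\mathcal L\Big(x\mapsto\varphi_1^\delta(x)+\sum_{\mu\in\mathcal N}H_\mu^\circ(b_\mu x)+\kappa\tau_\delta\,x\,\mathbb E_{\pi_{{\rm s},D}^\circ}H'(0)\Big).$$

*Step 3: averaging.* Given the remaining system, the indices $\mu$ enter $\mathcal N$ independently. By Le Cam's Poisson approximation, the point process $\{(b_\mu,H_\mu^\circ)\}_{\mu\in\mathcal N}$ is within total variation distance $N\,\mathbb P(|A_{11}|>\delta)^2\to0$ of a Poisson process with intensity
$$N\,\mathbb P(A_{11}\in\cdot\,,|A_{11}|>\delta)\otimes\pi_{{\rm s},D}^\circ .$$
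The first factor converges weakly to $\kappa\nu|_{\{|a|>\delta\}}$. Compound Poisson laws are continuous in their intensity, and $\mathcal K^\delta$ is compact. Therefore
$$\mathbb E\big[\chi(w_1^*,\bar H)\mid\text{remaining system}\big]-I_\chi^\delta(\pi_{{\rm s},D}^\circ)\to0\qquad\text{in probability}.$$

The variable $X^\circ$ is bounded and is determined by the remaining system. Using exchangeability and then Steps 1 and 2,
$$\mathbb EX^2=\mathbb E\big[X\big(\chi(w_1^*,H_1)-I_\chi^\delta(\pi_{{\rm s},D})\big)\big]=\mathbb E\big[X^\circ\big(\chi(w_1^*,\bar H)-I_\chi^\delta(\pi_{{\rm s},D}^\circ)\big)\big]+o(1)\to0 .$$

For samples, remove one sample instead. The proof is the same, with $b$ equal to minus the removed row and with $\kappa$ replaced by $1$. $\square$

### C.4 Removing the cutoff

Let $\mathcal F_\delta\subset\mathcal K^\delta\times\mathcal K^\delta$ be the set of solutions of (3) with $\varphi^\delta,S^\delta$ in place of $\varphi,S$. Apply Lemma 9 to a countable family of test functions that determines laws. Every subsequential limit in distribution of $(\pi_{{\rm c},D},\pi_{{\rm s},D})$ is then supported on $\mathcal F_\delta$. So $\mathcal F_\delta$ is nonempty, and the distance of the empirical pair to it tends to zero in probability.

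By Lemma 8(d) and the bound $\mathbb EH'(0)^2\le C_1$, all the sets $\mathcal F_\delta$ lie in one compact set $\mathcal K_C\times\mathcal K_C$. By Lemma 8(b) and (c), every limit of their elements as $\delta\to0$ is a regular solution of (3). This proves part 1 of Theorem 3.

Now let $\chi(w,u)$ be bounded and Lipschitz, and regard it as the function $\chi(w,H'(0))$ on $\mathbb R\times\mathcal M_\delta$. This function is uniformly continuous. The same compactness argument and part 2 of Theorem 3 give
$$\eta_\delta:=\sup_{(\pi_{\rm c},\pi_{\rm s})\in\mathcal F_\delta}\big|I_\chi^\delta(\pi_{\rm s})-\mathbb E\chi(w^*,\hat u)\big|\to0\qquad(\delta\to0).$$
By Lemma 9,
$$\limsup_{D\to\infty}\mathbb E\Big|\frac1D\sum_i\chi(w_i^*,u_i^\delta)-\mathbb E\chi(w^*,\hat u)\Big|\le\eta_\delta .$$
Together with (17), this proves Theorem 4 for bounded Lipschitz $\chi$.

Finally, $\mathbb E(\|\mathbf w^*\|^2+\|\hat{\mathbf u}\|^2)\le CD$ and $\mathbb E\hat u^2<\infty$. If $\chi$ has growth order $r<2$, the region $|w|+|u|>T$ contributes $O(T^{r-2})$ in $L^1$, uniformly in $D$. On compact sets, $\chi$ is a uniform limit of Lipschitz functions. This completes the proof. $\square$

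## D Proofs of the Corollaries

**Proof of Corollary 5.** Put $\psi_D(t)=D(\mathbb Ee^{itA_{11}}-1)$. Split the expectation at $|A_{11}|=\delta$ and expand the exponential on the inner part. Assumption 1 then gives two facts. First, $\psi_D\to\psi$ locally uniformly. Second, for each $\eta>0$ there is $C_\eta$ such that $|\psi_D(t)|\le\eta t^2+C_\eta$ for all $t$ and all large $D$.

Since $\|\hat{\mathbf u}\|^2/D$ is tight, Theorem 4 and truncation yield
$$\frac1D\sum_i\psi_D(t\hat u_i)\to\mathbb E\psi(t\hat u),\qquad\frac1D\max_i|\psi_D(t\hat u_i)|\to0$$
in probability. Moreover, $D^{-1}\sum_i|\psi_D(t\hat u_i)|$ is tight. The conditional characteristic function is $\prod_i(1+\psi_D(t\hat u_i)/D)$, so it converges in probability to $\exp\mathbb E\psi(t\hat u)$. This limit is continuous in $t$, and Lévy's continuity theorem applies. $\square$

**Proof of Corollary 6.** By the generalized central limit theorem, the row sums converge to a stable law determined by $(\alpha,\theta)$. Hence Assumption 1 holds with $(\nu,\tau)$ determined by $(\alpha,\theta)$. Part 1 follows from Theorem 4 and Corollary 5.

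For part 2, multiply the entries of $A$ by independent random signs. The new design has the symmetrized measure $\bar\nu$ and zero drift. Let $(\pi_{\rm c},\pi_{\rm s})$ be a regular solution for it. Its series (2) are invariant in law under $x\mapsto-x$, and by hypothesis so are both potentials. Both message laws are therefore invariant under reflection.

For a reflection-invariant law, $\mathbb EH'(0)=0$, and $H(a\,\cdot)$ has the same law as $H(|a|\,\cdot)$. The law of (2) is thus unchanged when $(\bar\nu,0)$ is replaced by $(\nu,\tau)$. The same pair solves (3) for the original design and gives the same law of $(w^*,\hat u)$.

Finally, $\hat u$ is symmetric, so $\mathbb E\psi(t\hat u)=\mathbb E\operatorname{Re}\psi(t\hat u)$. Neither $\bar\nu$ nor $\operatorname{Re}\psi$ depends on $\theta$. $\square$

**Proof of Corollary 7.** Each map in (5) reverses stochastic order, so their composition preserves it. Starting from $K=\lambda$, the iterates increase and are dominated by $\lambda+\sum_lb_l^2<\infty$. They therefore converge to a solution of (5).

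With independent standard normal $Z$ and $Z'$, consider the regular laws of
$$G(h)=\frac{h^2}{2K}+\frac{\sigma Zh}{\sqrt K},\qquad F(h)=\frac{h^2}{2\hat K}+\frac{\sigma Z'h}{\sqrt{\hat K}} .$$
Their drifts vanish. The function $\varphi_{\rm c}+S_\kappa$ is quadratic, with curvature $K=\lambda+\sum_lb_l^2/\hat K_l$. Given $\{b_l,\hat K_l\}$, its linear coefficient is centered normal with variance
$$\lambda^2\rho^2+\sigma^2\sum_lb_l^2/\hat K_l=\sigma^2K .$$
Its image under $\mathcal L$ therefore has the law of $G$.

On the sample side, the curvature is $\hat K=1+\sum_ja_j^2/K_j$ and the conditional variance is $\sigma^2\hat K$. So the pair solves (3), and $\hat u\overset{\rm d}=G'(0)=\sigma Z/\sqrt K$. $\square$
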